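\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\1{\mathbf{1}}
\newcommand\rkN{\mathrm{rk}_+}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\EDGE}{EDGE}
\DeclareMathOperator{\BASE}{BASE}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\title[Extension complexity of bipartite stable set polytopes]{Extension
complexity of stable set polytopes of bipartite graphs without $4$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

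\begin{document}

\begin{abstract}
The stable set polytope of a bipartite graph with $n$ vertices and $m$ edges
has about $n+m$ facets. We show that, for graphs without $4$-cycles, no
extended formulation saves more than a factor $O(\log n)$, and for graphs of
girth at least $10$ none saves more than a factor $5$. This determines the
extension complexity for incidence graphs of projective planes up to a
logarithmic factor. It also raises the lower bound for bipartite graphs,
perfect graphs, and $2$-level polytopes from $\Omega(n\log n)$ to
$\Omega(n^{3/2}/\log n)$. The proof localizes a dimension count that Grande,
Padrol, and Sanyal used for hypersimplices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The extension complexity of bipartite stable set polytopes}

An \Defn{extension} of a polytope $Q$ is a polytope that has $Q$ as an affine
image. The least number of facets of an extension is the \Defn{extension
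complexity} $\xc(Q)$. It measures the size of the smallest linear program for
$Q$. The \Defn{stable set polytope} $\STAB(G)$ of a graph $G$ is the convex
hull of the characteristic vectors of its stable sets. For general graphs its
extension complexity can be superpolynomial~\cite{FMPTW}, and even
$2^{\Omega(n/\log n)}$ on $n$ vertices~\cite{GJW}. For perfect graphs,
Yannakakis~\cite{Yan} proved the upper bound $n^{O(\log n)}$, and lower bounds
have been hard to come by.

The basic perfect graphs are the bipartite ones. If $G$ is bipartite, with $n$
vertices, $m$ edges, and no isolated vertex, then
\begin{equation}\label{eqn:stab}
  \STAB(G) \ = \ \{x\in\R^n_{\ge0} : x_i+x_j\le 1 \text{ for all edges } ij\},
\end{equation}
and hence $n<\xc(\STAB(G))\le n+m$. The upper bound can be very wasteful, as
complete bipartite graphs have extensions of size $O(n)$. Aprile, Faenza,
Fiorini, Huynh, and Macchia~\cite{AFFHM} showed that $O(n^2/\log n)$
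inequalities always suffice. They also proved the first superlinear lower
bound, namely $\Omega(n\log n)$ for the incidence graph of a finite projective
plane. Their work leaves two problems open. Does every bipartite graph admit an
extension of size $n^{1+o(1)}$? And where, between $n\log n$ and the trivial
bound $n^{3/2}$, do the projective planes lie? Our main result answers the
first question in the negative and the second up to a logarithmic factor.

\begin{thm}\label{thm:main}
There is a constant $c>0$ such that every bipartite graph $G$ with $n$
vertices, $m\ge1$ edges, no isolated vertex, and no $4$-cycle satisfies
\[
  c\,\frac{n+m}{\log n} \ \le \ \xc(\STAB(G)) \ \le \ n+m.
\]
In particular, for the incidence graph of any finite projective plane, the
extension complexity is $\Omega(n^{3/2}/\log n)$ and $O(n^{3/2})$.
\end{thm}

Without short cycles, the logarithm disappears as well.

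\begin{thm}\label{thm:girth}
If $G$ is a bipartite graph of girth at least $10$ with $n$ vertices, $m\ge1$
edges, and no isolated vertex, then
\[
  \tfrac15(n+m) \ \le \ \xc(\STAB(G)) \ \le \ n+m.
\]
\end{thm}

For example, the extension complexity is $\Theta(n^{6/5})$ for the regular
bipartite graphs of girth $12$ constructed by Benson~\cite{Benson}.

\subsection{$2$-level polytopes and subpolytopes of hypersimplices}

A polytope is \Defn{$2$-level} if every facet-defining linear function takes
only two values on its vertices. By~\eqref{eqn:stab}, bipartite stable set
polytopes have this property. A $2$-level polytope of dimension $d$ is the
projection of a spectrahedron of size $d+1$; see~\cite{GRT}. To our knowledge,
the bound of~\cite{AFFHM} was so far the strongest lower bound on linear
extensions, both for $2$-level polytopes and for perfect graphs.

\begin{cor}\label{cor:2level}
There are $2$-level polytopes of every dimension $d$ with extension complexity
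$\Omega(d^{3/2}/\log d)$. They can be chosen to be stable set polytopes of
bipartite graphs.
\end{cor}

The same proof applies to two further polytopes attached to a bipartite graph
$G$ with color classes $P$ and $L$. The \Defn{edge polytope}
\[
  \EDGE(G) \ := \ \conv\{e_i+e_j : ij \text{ an edge of } G\}
\]
is spanned by some of the vertices of the hypersimplex $\Delta_{n,2}$. Next,
consider the transversal matroid on $P\cup L$ whose independent sets are the
sets that can be matched into $L$. Here an element of $P$ may be matched to any
of its neighbors, and an element of $L$ only to itself. We write $\BASE(G)$ for
its base polytope.

\begin{thm}\label{thm:other}
There is a constant $C$ with the following property. If $G$ is a bipartite
graph with $n$ vertices, $m\ge2$ edges, and no $4$-cycle, then the extension
complexities of $\EDGE(G)$ and $\BASE(G)$ lie between $(m-2n)/(C\log n)$ and
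$m+2n$.
\end{thm}

Grande, Padrol, and Sanyal~\cite[Theorem~1.1]{GPS} proved that
$\xc(\Delta_{n,2})=2n$ for $n\ge6$. Deleting vertices of the hypersimplex can
therefore raise its extension complexity to $n^{3/2-o(1)}$.

\subsection{Rectangle covering numbers and dimension counts}

The lower bound of~\cite{AFFHM} comes from covering the slack matrix by
rectangles. Our starting point is instead the argument
of~\cite[Proposition~2.6]{GPS}. There, the facets of an extension of
$\Delta_{n,2}$ that lie over the inequalities $x_i\ge0$ are set aside. As the
inequalities $x_i\le1$ cut out a simplex, a dimension count shows that at least
$n$ facets remain. Rectangle coverings cannot detect this, since they need only
$O(\log n)$ rectangles for the second group of
inequalities~\cite[Proposition~3.4]{GPS}.

We carry out such a count at every vertex $k\in P$. After setting aside the
terms of a nonnegative factorization that are attached to the neighbors of $k$,
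we show that the other terms must still produce a matrix of rank almost
$\deg(k)$. The difficulty is to add up these local bounds, for a single term
may be of use at many vertices. Indeed, extension complexity is not even
additive over Cartesian products~\cite{Liu}. We control the sharing by a random
choice of columns, and by the incidence geometry of graphs without $4$-cycles.
The use of such graphs to prevent sharing goes back to Nechiporuk's lower bound
for monotone Boolean circuits~\cite{Nech}. A polynomial lower bound was also
obtained recently for the spanning tree polytope~\cite{Tree}, which is not
$2$-level in general; we do not use it.

Theorem~\ref{thm:main} comes within a logarithmic factor of anything that the
rectangle covering number $\rc$ can give for any bipartite graph.

\begin{prop}\label{prop:rc}
Every bipartite graph $G$ with $n$ vertices and no isolated vertex satisfies
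$\rc(\STAB(G))\le n(\lceil\sqrt n\,\rceil+1)$.
\end{prop}

We do not determine the worst case among \emph{all} bipartite graphs. It now
lies between $n^{3/2}/\log n$ and $n^2/\log n$, up to constant factors.

\begin{quest}\label{quest:all}
Is there an $\alpha<2$ such that $\xc(\STAB(G))=O(n^\alpha)$ for all bipartite
graphs on $n$ vertices?
\end{quest}

\subsection{Structure of the paper}

Section~\ref{sec:count} contains the dimension count. It assigns a \emph{cost}
to every term of a nonnegative factorization and shows that the total cost is
at least $m-2n$. In Section~\ref{sec:trans} we bound the cost of a single term
and deduce Theorems~\ref{thm:main}, \ref{thm:girth}, and~\ref{thm:other}, and
Corollary~\ref{cor:2level}. Rectangle coverings are treated in
Section~\ref{sec:rc}.

\section{Slack matrices and the dimension count}\label{sec:count}

Let $G$ be a bipartite graph with color classes $P$ and $L$ and edge set $E$.
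We put $n=|P|+|L|$ and $m=|E|$, and we assume $m\ge2$. We call the elements of
$P$ \Defn{points} and the elements of $L$ \Defn{lines}, and we treat a line as
the set of its neighbors. An edge is thus a pair $(i,j)$ with $i\in j$. The
graph has no $4$-cycle if and only if two distinct lines have at most one point
in common. Equivalently, two distinct points lie on at most one common line.

For $A\subseteq P$, let $N(A)$ be the set of lines that meet $A$. Define
$s_A\in\R^E$ by
\begin{equation}\label{eqn:hall}
  s_A(i,j) \ := \ [\,j\in N(A)\,]-[\,i\in A\,] \ = \
  \begin{cases}
    1 & \text{if $j$ meets $A$ and $i\notin A$},\\
    0 & \text{otherwise},
  \end{cases}
\end{equation}
where brackets denote truth values. The \Defn{Hall matrix} $S_G$ has the
vectors $s_A$ as its columns.

The \Defn{nonnegative rank} $\rkN(S)$ of a nonnegative matrix $S$ is the least
number of nonnegative rank-one matrices with sum $S$. We use Yannakakis'
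theorem~\cite{Yan} in the following form; see also~\cite{FMPTW}. Let $Q$ be a
polytope of positive dimension, and let $S$ record the slacks of finitely many
valid inequalities at finitely many points of $Q$. Then $\rkN(S)\le\xc(Q)$.

\begin{lem}\label{lem:slack}
Each of $\STAB(G)$, $\EDGE(G)$, and $\BASE(G)$ has extension complexity at
least $\rkN(S_G)$.
\end{lem}
\begin{proof}
In each case we exhibit $s_A(i,j)$ as a slack. We write $x(X)$ for
$\sum_{v\in X}x_v$.

The set $A\cup(L\setminus N(A))$ is stable, and the inequality $x_i+x_j\le1$
has slack $s_A(i,j)$ at its characteristic vector.

The inequality $x(A)\le x(N(A))$ has slack $s_A(i,j)\ge0$ at the vertex
$e_i+e_j$ of $\EDGE(G)$. In particular, it is valid.

In the transversal matroid, $A\cup N(A)$ has rank $|N(A)|$. So
$x(A\cup N(A))\le|N(A)|$ is valid for $\BASE(G)$. Its slack at the basis
$(L\setminus\{j\})\cup\{i\}$ is $s_A(i,j)$.
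\end{proof}

We will need that a random half of a long list of vectors in a small space
spans most of the list. This is a form of the sampling lemma for matroids; see
Karger~\cite{Karger}.

\begin{lem}\label{lem:sample}
Let $(\varepsilon_i)_{i\in X}$ be a finite family of vectors in a space of
dimension $d$. For $k\in X$, let $A_k$ be uniformly random among the subsets of
$X$ that contain $k$. Then
\[
  \sum_{k\in X}\Pr\big[\,\varepsilon_k\notin
  \lin\{\varepsilon_i : i\in A_k\setminus\{k\}\}\,\big] \ \le \ 2d.
\]
\end{lem}
\begin{proof}
Let $T$ be a uniformly random subset of $X$. Let $Z$ consist of those $k\in T$
for which $\varepsilon_k$ is not in the span of the $\varepsilon_i$ with
$i\in T\setminus\{k\}$. The vectors indexed by $Z$ are linearly independent, so
$|Z|\le d$. Conditioned on $k\in T$, the set $T$ is distributed like $A_k$.
Hence the term for $k$ in the sum equals $2\Pr[k\in Z]$, and the sum is twice
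the expected size of $Z$.
\end{proof}

From now on, $G$ has no $4$-cycle. For every edge $(k,j)$ we independently
choose a set $A_{kj}$, uniformly at random among the subsets of the line $j$
that contain $k$. These sets index the only columns of $S_G$ that we will look
at.

Let $K\subseteq J\subseteq L$. We refer to the lines in $K$ as \Defn{marked}.
For an edge $(k,j)$, the pair $(J,K)$ \Defn{charges the point $k$ via $j$} if
\begin{enumerate}
  \item[(a)] every line of $J$ meets $A_{kj}$, and
  \item[(b)] $k$ lies on a line of $J\setminus K$ other than $j$.
\end{enumerate}
Let $w(J,K)$ be the expected number of points that $(J,K)$ charges via at least
one line. The \Defn{cost} of $J$ is
\[
  \cost(J) \ := \ \min_{K\subseteq J}\ \big(2|K|+w(J,K)\big).
\]
It depends only on the graph and on $J$.

\begin{prop}\label{prop:count}
Let $G$ be a bipartite graph without $4$-cycles, and let $R=\rkN(S_G)$. Then
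there are sets $J_1,\dots,J_R\subseteq L$ with
\[
  m \ \le \ 2n+\sum_{t=1}^R\cost(J_t).
\]
\end{prop}
\begin{proof}
Choose vectors $r_1,\dots,r_R\in\R^E_{\ge0}$ and numbers $c_t(A)\ge0$ with
\begin{equation}\label{eqn:fact}
  s_A \ = \ \sum_{t=1}^R c_t(A)\,r_t \qquad\text{for all } A\subseteq P.
\end{equation}
For $v\in\R^E$ and a line $j$, let $v|_j\in\R^j$ be the vector with entries
$v(i,j)$ for $i\in j$. Put $J_t:=\{j\in L : r_t|_j\ne0\}$. There is no
cancellation in~\eqref{eqn:fact}. So if $c_t(A)>0$, then $r_t$ vanishes
wherever $s_A$ does, which by~\eqref{eqn:hall} means that
\begin{equation}\label{eqn:zero}
  \text{every line of $J_t$ meets $A$,\quad and\quad
  $r_t(i,j)=0$ whenever $i\in A$.}
\end{equation}

Choose $K_t\subseteq J_t$ attaining the minimum in the definition of
$\cost(J_t)$. The terms that we set aside at a line $j$ are those in which $j$
is marked. Together with the all-ones vector, they span the space
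\[
  U_j \ := \ \lin\big(\{\1\}\cup\{r_t|_j : j\in K_t\}\big) \ \subseteq \ \R^j .
\]
These spaces do not depend on the random sets, and
$\sum_j\dim U_j\le|L|+\sum_t|K_t|$.

Call an edge $(k,j)$ \emph{good} if there is a vector $\lambda\in\R^j$ such
that
\begin{equation}\label{eqn:lambda}
  \lambda\perp U_j,\qquad \lambda(k)=1,\qquad
  \lambda(i)=0 \ \text{ for } i\notin A_{kj},
\end{equation}
and \emph{bad} otherwise. For $i\in j$, let $\varepsilon_i$ be the linear
function $u\mapsto u(i)$ on $U_j$. The edge $(k,j)$ is good precisely when
$\varepsilon_k$ is in the span of the $\varepsilon_i$ with
$i\in A_{kj}\setminus\{k\}$. By Lemma~\ref{lem:sample}, applied to each line,
the expected number of bad edges is at most
\begin{equation}\label{eqn:bad}
  2\sum_{j\in L}\dim U_j \ \le \ 2|L|+2\sum_{t=1}^R|K_t|.
\end{equation}

To count the good edges, fix an outcome of the random choices and a point $k$.
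Let $\Lambda$ be the set of lines $j$ for which $(k,j)$ is a good edge. For
each $j\in\Lambda$, choose a vector $\lambda_j$ as in~\eqref{eqn:lambda}.
Consider the matrix $M\in\R^{\Lambda\times\Lambda}$ with entries
\[
  M_{hj} \ := \ \big\langle \lambda_h,\ s_{A_{kj}}|_h \big\rangle .
\]
If $h=j$, then $s_{A_{kj}}|_j$ vanishes on the support of $\lambda_j$, and so
$M_{jj}=0$. If $h\ne j$, then $k$ is the only common point of $h$ and $j$.
Hence $s_{A_{kj}}|_h=\1-e_k$, and $\lambda_h\perp\1$ gives $M_{hj}=-1$. Thus
$M=I-\1\1^{\mathsf T}$ has rank at least $|\Lambda|-1$.

On the other hand, \eqref{eqn:fact} writes $M$ as the sum of the matrices
$M^1,\dots,M^R$ given by
\[
  M^t_{hj} \ := \ \big\langle\lambda_h,\ r_t|_h\big\rangle\cdot c_t(A_{kj}),
\]
each of rank at most one. Suppose that $M^t_{hj}\ne0$. Then $c_t(A_{kj})>0$, so
by~\eqref{eqn:zero} every line of $J_t$ meets $A_{kj}$. Also
by~\eqref{eqn:zero}, the vector $r_t|_j$ vanishes on the support of
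$\lambda_j$, which forces $h\ne j$. Finally, $r_t|_h$ is not orthogonal to
$\lambda_h$. It is therefore nonzero and not in $U_h$, whence
$h\in J_t\setminus K_t$. As $k\in h$, the pair $(J_t,K_t)$ charges $k$ via $j$.
Comparing ranks, we obtain
\[
  |\Lambda| \ \le \ 1+\#\{t : (J_t,K_t)\text{ charges } k\}.
\]
Summing over all points $k$ shows that the expected number of good edges is at
most $|P|+\sum_t w(J_t,K_t)$. Adding~\eqref{eqn:bad} completes the proof.
\end{proof}

\section{Transversals and graphs without short cycles}\label{sec:trans}

It remains to bound the cost of an arbitrary set of lines $J$. A line $j\in L$
is a \Defn{transversal} of $J$ if it meets every line of $J\setminus\{j\}$. Its
\Defn{trace} $C_j$ is the set of points of $j$ that lie on a line of
$J\setminus\{j\}$. We put $c_j:=|C_j|$.

\begin{lem}\label{lem:trace}
A pair $(J,K)$ charges points only via transversals of $J$. The expected number
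of points charged via a transversal $j$ is at most $c_j2^{1-c_j}\le1$.
\end{lem}
\begin{proof}
Suppose that $k$ is charged via $j$. Since $A_{kj}\subseteq j$, condition~(a)
makes $j$ a transversal. Each line of $J\setminus\{j\}$ meets $j$ in a single
point, and so (a) also gives $C_j\subseteq A_{kj}$. Condition~(b) gives
$k\in C_j$. For each of the $c_j$ points $k\in C_j$, the event
$C_j\subseteq A_{kj}$ has probability $2^{1-c_j}$.
\end{proof}

We begin with large girth, where there is essentially only one transversal.

\begin{prop}\label{prop:cost10}
If $G$ has girth at least $10$, then $\cost(J)\le2$ for all $J\subseteq L$.
\end{prop}
\begin{proof}
If $|J|\le1$, take $K=J$, so that nothing is charged. For $|J|\ge2$ we take
$K=\varnothing$ and show that $w(J,\varnothing)\le1$.

Assume first that all lines of $J$ pass through a point $o$. Suppose that a
point $k\ne o$ is charged via $j$, and let $h\in J\setminus\{j\}$ contain $k$.
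As $h$ is the only line through $o$ and $k$, we have $o\notin j$. Any other
line $h'\in J$ then meets $j$ in a point $k'\notin\{o,k\}$, and
$o,h,k,j,k',h'$ is a $6$-cycle. Hence only $o$ can be charged.

Now assume that the lines of $J$ have no common point, and let $j$ be a
transversal. Then $c_j\ge2$, since a trace consisting of one point would be a
common point of $J$. Choose $h,h'\in J\setminus\{j\}$ that meet $j$ in distinct
points. This yields a path of length $4$ from $h$ to $h'$ with midpoint $j$.
Because of the girth, it is the only path of length at most $4$ between $h$ and
$h'$. Any transversal is within distance $2$ of both $h$ and $h'$, and must
therefore be the midpoint of this path. So $J$ has at most one transversal, and
Lemma~\ref{lem:trace} applies.
\end{proof}

In a projective plane, by contrast, every line is a transversal of every set.
What saves us is that few transversals have a small trace, unless almost all
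lines of $J$ are concurrent.

\begin{prop}\label{prop:cost6}
There is a constant $C$ such that, if $G$ has no $4$-cycle, then
$\cost(J)\le C\log n$ for all $J\subseteq L$.
\end{prop}
\begin{proof}
Let $\ell:=\lceil2\log_2n\rceil\ge2$. Call a transversal $j$ \emph{short} if
$c_j\le\ell$, and \emph{long} otherwise. There are at most $n$ long
transversals. By Lemma~\ref{lem:trace}, the expected number of points charged
via any of them is at most $n\cdot n2^{-\ell}\le1$ in total, for every choice
of $K$. We distinguish two cases.

\smallskip
\emph{Case 1: Some point $o$ lies on all but at most $2\ell$ lines of $J$.}
If $o$ lies on at most $\ell$ lines of $J$, then $|J|\le3\ell$, and $K=J$ gives
$\cost(J)\le6\ell$.

Otherwise, let $K$ consist of the lines of $J$ that miss $o$. A transversal
that misses $o$ meets the lines of $J$ through $o$ in distinct points, and is
therefore long. So if $k$ is charged via a short transversal $j$, then
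$o\in j$. By~(b), the point $k$ lies on $j$ and on a second line through $o$,
whence $k=o$. It follows that $w(J,K)\le2$ and $\cost(J)\le4\ell+2$.

\smallskip
\emph{Case 2: Every point is missed by more than $2\ell$ lines of $J$.}
We take $K=\varnothing$. If there is at most one short transversal, then
$\cost(J)\le2$. Otherwise, let $j_1$ and $j_2$ be two short transversals with
the smallest traces, where $c_{j_1}\le c_{j_2}=:\gamma$. Let $o$ be their
common point if they have one, and an arbitrary point of $j_1$ if not. Let $J'$
be the set of lines of $J$ that miss $o$.

A line of $J'\setminus\{j_2\}$ contains a point of $C_{j_1}$ and a point of
$C_{j_2}$. These two points are distinct, because the line misses $o$, and so
they determine the line. Thus
\[
  4 \ \le \ 2\ell \ < \ |J'| \ \le \ \gamma^2+1,
\]
and in particular $\gamma\ge2$. Let $Y$ consist of $o$ and of all points that
lie on at least two lines of $J'$. Then
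\[
  |Y| \ \le \ 1+\binom{\gamma^2+1}{2} \ \le \ \gamma^4 .
\]
A point outside $Y$ lies on at most one line of $J'$ and on at most one line
through $o$. Hence it lies on at most two lines of $J$.

We claim that every short transversal $j$ contains two points of $Y$. If not,
there is a point $p\in j$ such that $j\setminus\{p\}$ is disjoint from $Y$.
Each line of $J$ that misses $p$ is different from $j$ and passes through a
point of $C_j\setminus\{p\}$. There are at most $2c_j\le2\ell$ such lines,
contrary to the assumption of Case~2.

Since two points determine a line, there are at most $\gamma^8/2$ short
transversals. All of them except possibly $j_1$ have a trace of size at least
$\gamma$, and $x2^{1-x}$ is non-increasing on the positive integers. Counting
the long transversals, then $j_1$, and then the other short transversals,
Lemma~\ref{lem:trace} gives
\[
  \cost(J) \ \le \ 1+1+\tfrac12\gamma^8\cdot\gamma\,2^{1-\gamma}
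  \ = \ 2+\gamma^9\,2^{-\gamma}.
\]
This is bounded by an absolute constant.
\end{proof}

Combining Proposition~\ref{prop:count} with Propositions~\ref{prop:cost10}
and~\ref{prop:cost6} yields the bounds on the Hall matrix.

\begin{cor}\label{cor:hall}
If $G$ has no $4$-cycle, then $\rkN(S_G)\ge(m-2n)/(C\log n)$. If $G$ has girth
at least $10$, then $\rkN(S_G)\ge(m-2n)/2$.
\end{cor}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:girth}]
The upper bounds follow from~\eqref{eqn:stab}. Let $R=\xc(\STAB(G))$. As
$\STAB(G)$ has dimension $n$, we have $R>n$, which settles the case $m=1$. For
$m\ge2$, Lemma~\ref{lem:slack} and Corollary~\ref{cor:hall} give
\[
  n+m \ \le \ 3n+CR\log n \ \le \ (3+C\log n)\,R .
\]
If the girth is at least $10$, they give $n+m\le3n+2R\le5R$. Finally, the
incidence graph of a projective plane of order $q$ has no $4$-cycle, and it has
$n=2(q^2+q+1)$ vertices and $m=(q+1)n/2$ edges.
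\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2level}]
For large $d$, Bertrand's postulate provides a prime $q$ with
$d/8\le2(q^2+q+1)\le d$. Add isolated vertices to the incidence graph $G$ of
the plane over $\mathbb{F}_q$ until there are $d$ vertices. The resulting
stable set polytope is the product of $\STAB(G)$ with a cube. It is $2$-level
and projects onto $\STAB(G)$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
The lower bounds follow from Lemma~\ref{lem:slack} and
Corollary~\ref{cor:hall}. The polytope $\EDGE(G)$ is the image of a simplex
with $m$ vertices. The polytope $\BASE(G)$ is the image of the polytope of
matchings from $P\cup L$ onto $L$. This bipartite matching polytope is
described by equations, $m+|L|$ nonnegativity constraints, and $n$ degree
inequalities.
\end{proof}

The logarithm in Proposition~\ref{prop:cost6} is needed.

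\begin{ex}
In a projective plane of order $q$, let $J$ consist of
$\lfloor\frac12\log_2q\rfloor$ lines. Marking all of them costs $2|J|$. Suppose
instead that $h\in J$ is unmarked, and let $k\in h$. For each of the other $q$
lines $j$ through $k$, condition~(a) holds with probability at least
$2^{-|J|}\ge q^{-1/2}$, and these events are independent. So $k$ is charged
with probability at least $\frac12$, and $w(J,K)\ge q/2$. Hence
$\cost(J)=\Theta(\log n)$.
\end{ex}

This limits the method, but we know of no extension that takes advantage of
such sets.

\begin{quest}
Is $\xc(\STAB(G))=\Theta(n+m)$ for all bipartite graphs without $4$-cycles?
\end{quest}

\section{Rectangle covering numbers}\label{sec:rc}

The \Defn{slack matrix} of $\STAB(G)$ has a row for each inequality
in~\eqref{eqn:stab} and a column for each stable set $W$. A \Defn{rectangle} is
a submatrix all of whose entries are positive. The \Defn{rectangle covering
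number} $\rc(\STAB(G))$ is the least number of rectangles that cover all
positive entries. It is a lower bound for the extension
complexity~\cite{Yan,FKPT}. In this section, $G$ may contain $4$-cycles.

\begin{proof}[Proof of Proposition~\ref{prop:rc}]
The rows of the inequalities $x_v\ge0$ are covered by $n$ rectangles. The entry
in the row of an edge $(i,j)$ and the column of $W$ is positive if and only if
$W$ contains neither $i$ nor $j$. Put $b:=\lceil\sqrt n\,\rceil$, and partition
$P$ into at most $b$ blocks of at most $b$ points each. We use two kinds of
rectangles.

For a line $j$ and a block $B$, take the edges $(i,j)$ with $i\in B$, and the
stable sets that contain neither $j$ nor a point of $B\cap j$.

For an ordered pair $(i,k)$ of distinct points in a common block, take the
edges $(i,j)$ with $k\in j$, and the stable sets that contain $k$ but not $i$.
This is a rectangle, because a stable set containing $k$ contains no line
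through $k$.

Consider a positive entry in row $(i,j)$ and column $W$, and let $B$ be the
block of $i$. If $W$ misses $B\cap j$, then the entry lies in a rectangle of
the first kind. Otherwise $W$ contains a point $k\in B\cap j$, necessarily
different from $i$, and the entry lies in a rectangle of the second kind. There
are at most $b|L|+b|P|=bn$ rectangles of the two kinds.
\end{proof}

Graphs without $4$-cycles have only $O(n^{3/2})$ edges~\cite{KST}. Therefore a
lower bound beyond $n^{3/2}$, and in particular a negative answer to
Question~\ref{quest:all}, requires both graphs with $4$-cycles and an argument
that goes beyond rectangle coverings.

\begin{thebibliography}{99}

\bibitem{AFFHM}
M.~Aprile, Y.~Faenza, S.~Fiorini, T.~Huynh, and M.~Macchia,
\emph{Extension complexity of stable set polytopes of bipartite graphs},
Graph-Theoretic Concepts in Computer Science (WG 2017), Lecture Notes in
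Comput. Sci. 10520, Springer, 2017, 75--87.

\bibitem{Benson}
C.~T. Benson, \emph{Minimal regular graphs of girths eight and twelve},
Canad. J. Math. \textbf{18} (1966), 1091--1094.

\bibitem{FKPT}
S.~Fiorini, V.~Kaibel, K.~Pashkovich, and D.~O. Theis,
\emph{Combinatorial bounds on nonnegative rank and extended formulations},
Discrete Math. \textbf{313} (2013), 67--83.

\bibitem{FMPTW}
S.~Fiorini, S.~Massar, S.~Pokutta, H.~R. Tiwary, and R.~de~Wolf,
\emph{Exponential lower bounds for polytopes in combinatorial optimization},
J. ACM \textbf{62} (2015), Art.~17.

\bibitem{GJW}
M.~G\"o\"os, R.~Jain, and T.~Watson,
\emph{Extension complexity of independent set polytopes},
SIAM J. Comput. \textbf{47} (2018), 241--269.

\bibitem{GRT}
J.~Gouveia, R.~Z. Robinson, and R.~R. Thomas,
\emph{Polytopes of minimum positive semidefinite rank},
Discrete Comput. Geom. \textbf{50} (2013), 679--699.

\bibitem{GPS}
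F.~Grande, A.~Padrol, and R.~Sanyal,
\emph{Extension complexity and realization spaces of hypersimplices},
Discrete Comput. Geom. \textbf{59} (2018), 621--642; arXiv:1601.02416.

\bibitem{Karger}
D.~R. Karger, \emph{Random sampling and greedy sparsification for matroid
optimization problems}, Math. Programming \textbf{82} (1998), 41--81.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an,
\emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954),
50--57.

\bibitem{Liu}
M.~Liu, \emph{Unbounded savings in the extension complexity of Cartesian
products}, preprint, 2026, arXiv:2611.33631.

\bibitem{Tree}
\emph{A near-cubic lower bound on the extension complexity of the spanning tree
polytope}, preprint, 2026, arXiv:2612.14834.

\bibitem{Nech}
\'E.~I. Nechiporuk, \emph{On a Boolean matrix}, Problemy Kibernet. \textbf{21}
(1969), 237--240.

\bibitem{Yan}
M.~Yannakakis, \emph{Expressing combinatorial optimization problems by linear
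programs}, J. Comput. System Sci. \textbf{43} (1991), 441--466.

\end{thebibliography}

\end{document}
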